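\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\state}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{\Large Can Alice and her friends agree about what Bob saw?\\
Aumann's theorem and Relational Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine how far agents in a relational quantum world can reason together about facts relative to somebody else, including facts that have been erased. For a yes--no question, exactly one symmetric extension of the Born rule prevents them from agreeing to disagree: the real part of the weak value, truncated to $[0,1]$. For a question with $k\ge3$ answers, every extension lets them agree to disagree about some answer. The smallest achievable bound on their commonly known disagreement is exactly $1-1/\lceil k/2\rceil$.
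\end{abstract}

\maketitle

1.

Critics of Relational Quantum Mechanics (RQM) [Rovelli 1996] have argued that it confines each agent to her own perspective [Pienaar 2021], leaving her no ground for believing that the theory holds for anybody else [Adlam 2022, Lewis 2024]. [Rovelli 2024] replies that collective science needs no absolute facts. Alice can check Bob's reports against her own measurements, she can learn regularities from him, and both live among records made stable by decoherence [Di Biagio-Rovelli 2021]. She can also speak of Bob's facts, if she reads the cross-perspective link of [Adlam-Rovelli 2023] as a convention internal to her perspective. Questions beyond any possible check are set aside as meaningless. (See [Healey 2026, Zwirn 2026] for related replies.)

This reply is informal, and it gives Alice no way of reasoning about a fact of Bob's whose record a super-observer has erased. Yet these are the cases in which the relativity of facts matters.

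There is a standard test of whether agents can reason together. [Aumann 1976] proved that Bayesians with a common prior cannot agree to disagree: if their credences in an event are common knowledge, these credences are equal. Quantum versions are known for state assignments [Leifer-Duarte 2022], for Bell experiments [Contreras-Tejada et al 2021], and for commuting measurements [Garc\'ia D\'iaz et al 2025]. Particular update rules are known to fail when commutativity is dropped [Khrennikov-Basieva 2014, Garc\'ia D\'iaz et al 2025]. [Cepollaro-Di Biagio 2026] prove the theorem in any theory that supplies a joint distribution for the agents' outcomes and the event. They single out Wigner's friend situations, where no such distribution is supplied, as the place where it might fail, and leave the matter open. [Silva et al 2026] study the compatibility of Wigner's and his friend's descriptions, but expressly leave Aumann's problem aside.

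In this note I answer the question for all rules by which an agent may form an opinion from her own relative state. The answer depends on the number $k$ of outcomes that Bob could have seen. For $k=2$ Aumann's theorem survives, and together with a symmetry requirement it fixes the rule uniquely. For $k\ge3$ it fails for every rule, and I compute by how much. Rovelli's conclusion can thus be proved, and carried well beyond stable facts, up to a limit that can be located exactly.\\

2.

The situation to keep in mind is the following. A system is prepared in a state $\psi$, known to everybody. Bob measures an observable with spectral projectors $E_1,\dots,E_k$, where $k\ge2$. A super-observer undoes the measurement, and Bob's memory with it [Deutsch 1985]. Alice and Charlie then make measurements of their own, and discuss what Bob saw. Unless their projectors commute with Bob's, quantum theory provides no joint distribution for the three results. (The order can be reversed: Alice and Charlie are undone, and Bob is the Wigner whose result they try to predict. The mathematics is the same.)

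I include in the system its environment and any auxiliary systems the agents may use. So $\psi$ is a unit vector in a Hilbert space $\mathcal H$, and each $E_j\mathcal H$ is infinite dimensional. Impossible outcomes are dropped, so that $e_j=\|E_j\psi\|^2>0$. I write $\Delta$ for the set of probability vectors with $k$ entries, $\Delta^\circ$ for those whose entries are all positive, and $\nu$ for the uniform one.

Each agent makes a projective measurement with finitely many outcomes. If she obtains the projector $P$, the state relative to her is $\varphi=P\psi\ne0$. I call it her \emph{branch}. Branches are exactly the nonzero vectors with $\ip{\varphi}{\psi}=\|\varphi\|^2$, since the projector onto such a vector maps $\psi$ to it. To a branch I associate
\be
p=\|\varphi\|^2,\qquad
\ell_j=\frac{\|E_j\varphi\|^2}{p},\qquad
w_j=\frac{\ip{\varphi}{E_j\psi}}{p}.
\ee
The \emph{weight} $p$ is its Born probability. The vector $\ell\in\Delta$ is what the collapse rule would say about Bob's observable. The complex numbers $w_j$, which add up to 1, are the weak values of [Aharonov et al 1988]. I write $u=\operatorname{Re}w$. A sum $\varphi=\sum_a\varphi_a$ of mutually orthogonal branches is a branch, with
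\be\label{mean}
p=\sum_ap_a,\qquad w(\varphi)=\sum_a\frac{p_a}{p}\,w(\varphi_a).
\ee

A branch is \emph{verifiable} if it equals $P\psi$ for some projector $P$ commuting with all the $E_j$. Then $P$ can be measured together with Bob's observable, and the Born conditional probability of outcome $j$ is $\ell_j=w_j$. Conversely, if $w=\ell$ the branch is verifiable: take for $P$ the projector onto the span of the vectors $E_j\varphi$.

A \emph{rule} is any function $q$ from branches to $\Delta$ such that

\smallskip
(B) $q(\varphi)=w(\varphi)$ whenever $\varphi$ is verifiable.
\smallskip

\noindent The vector $q(\varphi)$ is the agent's \emph{opinion} about what Bob saw, and $q_j(\varphi)$ is her \emph{credence} in outcome $j$. I assume no linearity, continuity or measurability. A rule is \emph{symmetric} if

\smallskip
(S) $q(U\varphi)=q(\varphi)$ for every unitary or antiunitary $U$ that fixes $\psi$ and commutes with all the $E_j$.
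\smallskip

\noindent Such transformations preserve the preparation, the question and all transition probabilities, which RQM regards as non-relative.

Two agents are \emph{in contact} if their projectors commute. Their outcomes then have a joint Born distribution, the one that an outside observer finds by asking both. A \emph{community} is a finite connected graph of agents, in which neighbours are in contact. Agents who are not neighbours may be incompatible, as a friend and her Wigner are.

Suppose that each agent $i$ has a nonempty set $C_i$ of possible outcomes, and that each outcome in $C_i$ gives conditional probability 1 to $C_l$, for every neighbour $l$. Whatever holds for all the outcomes in these sets is then \emph{common knowledge}, when they occur. For two agents this is the usual notion, in the form used by [Cepollaro-Di Biagio 2026]. Let $P_i$ be the sum of the projectors in $C_i$. For neighbours,
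\be\label{common}
P_i\psi=P_lP_i\psi=P_iP_l\psi=P_l\psi .
\ee
So the branches in $C_i$ add up to the same \emph{common branch}, for every agent of the community.

There is a \emph{gap} of size $d>0$ if, for some outcome $j$, it is common knowledge that one agent's credence in $j$ is at most $\alpha$ and another's is at least $\alpha+d$. The gap is \emph{exact} if these credences are commonly known to equal $\alpha$ and $\alpha+d$. Aumann's theorem says that classical agents have no exact gaps. In fact they have no gaps at all [Sebenius-Geanakoplos 1983].

Let $\pi(u)$ be the point of $\Delta$ nearest to $u$ in the Euclidean norm, and set
\be
q^*(\varphi)=\pi\big(u(\varphi)\big).
\ee
This is a symmetric rule. For $k=2$ it reads
\be\label{clip}
q_j^*(\varphi)=\clip\operatorname{Re}\frac{\ip{\varphi}{E_j\psi}}{\ip{\varphi}{\psi}},
\ee
where $\clip x=\min(1,\max(0,x))$. Agents who use it have three things that collective inquiry needs. First, they cannot commonly know that they hold two given, different opinions. Second, conversation brings them to consensus. Third, they recognize that others find the same regularities.

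\state{Theorem 1.}{\it Let all agents use $q^*$.

(a) In any community, opinions that are common knowledge are equal. If $k=2$, or if all the branches involved are verifiable, there are no gaps.

(b) Let agents who are all in contact announce their current opinions in turn. After finitely many announcements they agree. If $q^{(t)}$ is the $t$-th announcement and $q^{(0)}=(e_1,\dots,e_k)$, then
\be
\sum_{t\ge1}\mathbb E\,\|q^{(t)}-q^{(t-1)}\|^2\le1-\sum_je_j^2 .
\ee

(c) Let $k=2$. Let $\varphi_a$ be Alice's branches, $S$ a set of her outcomes, $1_S$ its indicator and $F$ its projector. Then
\be\label{transfer}
\sum_ap_a\,|q_1^*(\varphi_a)-1_S(a)|^2\le\|(E_1-F)\psi\|^2 .
\ee}

\pf (a) We have $\pi(u)=\alpha$ if and only if $(u-\alpha)\cdot(y-\alpha)\le0$ for all $y\in\Delta$. The set of such $u$ is convex. So, by \eqref{mean}, an opinion shared by all the branches in $C_i$ is also the opinion of the common branch. By \eqref{common} it does not depend on $i$.

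If $k=2$, then $q_j^*$ is a nondecreasing function of $u_j$. Its value on the common branch therefore lies between the least and the greatest credence in each $C_i$, which excludes a gap. For verifiable branches $q^*_j=u_j$, and the same argument applies to $u_j$.

(b) The joint outcomes of the agents form a finite probability space. Each has a branch, hence a vector $u$. Call this random vector $W$. By \eqref{mean}, the vector $u$ of the branch of any event is the conditional mean of $W$ given that event. Bessel's inequality gives
\[
\mathbb E\|W-q^{(0)}\|^2\le\sum_j\|(E_j-e_j)\psi\|^2=1-\sum_je_j^2 .
\]
Let $M_t$ be the conditional mean of $W$ given the first $t$ announcements. It is an average of vectors $u$ for which the speaker would announce $q^{(t)}$. By convexity, $\pi(M_t)=q^{(t)}$. The bound follows, because $\pi$ does not increase distances and the martingale $M_t$ has orthogonal increments.

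The set of joint outcomes compatible with the announcements can shrink only finitely often. Once a full round leaves it unchanged, everybody announces the same $\pi(M_t)$, and nothing changes afterwards.

(c) Since $\ip{\varphi_a}{F\psi}=p_a1_S(a)$,
\[
p_a|w_1(\varphi_a)-1_S(a)|^2=|\ip{\varphi_a}{(E_1-F)\psi}|^2/p_a .
\]
Sum over $a$ and use Bessel's inequality. Taking the real part and truncating cannot increase the distance from 0 or from 1.\done

Once the rule is chosen, these are the classical arguments of [Aumann 1976, Geanakoplos-Polemarchakis 1982, Cave 1983, Aaronson 2005]. For two agents with verifiable opinions, (a) is essentially in [Contreras-Tejada et al 2021]. What needs justifying is the choice of the rule.\\

3.

The obvious candidate was the collapse rule $q=\ell$, and a simple example shows what is wrong with it. Let Bob measure a qubit, with $e_1=0.9$. Alice measures nothing. Charlie measures in a basis unbiased with respect to Bob's. Alice's credence in outcome 1 is $0.9$, Charlie's is $0.5$ whatever he finds, and both know all this beforehand. (Compare [Baumann-Brukner 2020].)

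One might expect many other ways of repairing this. Aumann's requirement constrains only opinions that are common knowledge, and it involves no averaging. For a yes--no question, however, there is no freedom at all.

\state{Theorem 2.}{\it Let $q$ be a symmetric rule. Suppose that any two agents in contact whose opinions are common knowledge have the same opinion. Then, for every branch, either $q=u$, or there is an outcome $j$ with $q_j=0$ and $u_j\le0$.

In particular $q=u$ whenever $u\in\Delta^\circ$. If $k=2$, then $q$ is the rule \eqref{clip}.}
\medskip

The proof uses two constructions. The first says that a colleague can cut up Alice's branches so as to keep their mean weak values, while setting the collapse probabilities at will. It resembles the division into equal branches in [Zurek 2005].

\state{Lemma 1.}{\it Let $\varphi=\sum_a\varphi_a$ be a finite sum of mutually orthogonal branches, of total weight $p$. Let $\lambda\in\Delta^\circ$, and let $N\ge1/\min_j\lambda_j$ be an integer. There are two agents in contact for whom the following is common knowledge, with probability $p$. Alice's branch is one of the $\varphi_a$. Charlie's is one of $N$ mutually orthogonal branches $\chi_c$, which add up to $\varphi$ and have weight $p/N$, $w(\chi_c)=w(\varphi)$ and $\ell(\chi_c)=\lambda$.}

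\pf The vector $\mu=(N\lambda-\ell(\varphi))/(N-1)$ lies in $\Delta$. In each $E_j\mathcal H$ choose orthonormal vectors $f_{abj}$, with $b=1,\dots,N-1$, orthogonal to $E_j\psi$ and to $E_j\varphi_{a'}$ for every $a'$. Put $f_{ab}=\sum_j\sqrt{\mu_j}f_{abj}$ and $\omega=e^{2\pi i/N}$. For $c=1,\dots,N$ define
\be
\varphi_{ac}=\frac1N\Big(\varphi_a+\sqrt{p_a}\sum_{b=1}^{N-1}\omega^{bc}f_{ab}\Big).
\ee
Then
\[
\ip{\varphi_{ac}}{\varphi_{a'c'}}=\delta_{aa'}\delta_{cc'}\frac{p_a}{N},
\qquad \ip{\varphi_{ac}}{\psi}=\frac{p_a}{N},
\]
so the $\varphi_{ac}$ are mutually orthogonal branches. Also $\sum_c\varphi_{ac}=\varphi_a$.

Set $\chi_c=\sum_a\varphi_{ac}$. This branch has weight $p/N$, and $\ip{\chi_c}{E_j\psi}=\ip{\varphi}{E_j\psi}/N$. Moreover
\[
\|E_j\chi_c\|^2=\frac{p\,\ell_j(\varphi)+p(N-1)\mu_j}{N^2}=\frac pN\lambda_j .
\]
Let $P_{ac}$ be the projector onto $\varphi_{ac}$. Alice measures the projectors $\sum_cP_{ac}$ and Charlie measures the projectors $\sum_aP_{ac}$. Each completes the measurement with the remainder $1-\sum_{ac}P_{ac}$. The two measurements commute, and when the remainder does not occur this is common knowledge.\done

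The second construction says that small branches with arbitrary weak values can be placed side by side.

\state{Lemma 2.}{\it For every $r$ there are mutually orthogonal subspaces $\mathcal H_1,\dots,\mathcal H_r$ with the following property. Let $p>0$, $\lambda\in\Delta$ and $w\in\mathbb C^k$ satisfy $\sum_jw_j=1$ and
\be\label{room}
rp\,|w_j|^2\le\lambda_je_j\quad\text{for all }j .
\ee
Then each $\mathcal H_s$ contains a branch with weight $p$, weak values $w$ and $\ell=\lambda$, depending continuously on these data. In particular, it contains a verifiable branch with any $w\in\Delta$ and any weight $p\le\min_je_j/r$.}

\pf In $E_j\mathcal H$ choose $2r$ orthonormal vectors $h_{js},h'_{js}$ such that $E_j\psi=\sqrt{e_j/r}\,\sum_sh_{js}$. Let $\mathcal H_s$ be spanned by the $h_{js}$ and $h'_{js}$, for $j=1,\dots,k$. With $z_j=p\,\overline{w_j}\sqrt{r/e_j}$, the required branch is
\[
\sum_j\Big(z_jh_{js}+\sqrt{p\lambda_j-|z_j|^2}\;h'_{js}\Big).
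\]
The roots are real by \eqref{room}. For the last statement take $\lambda=w$.\done

\noindent{\it Proof of Theorem 2.} Suppose that some mutually orthogonal branches all have the same opinion. Let Alice measure the projectors onto them, and let Charlie measure only the sum of these projectors, each adding the remainder. When the remainder does not occur, both opinions are common knowledge. Hence:

\smallskip
(U) If finitely many mutually orthogonal branches have the same opinion, their sum has it too.
\smallskip

\noindent This is the sure-thing principle of [Cave 1983, Bacharach 1985]. I proceed in three steps.

First, suppose that $w(\varphi)$ is real and lies in $\Delta^\circ$. Lemma 1, with $\lambda=w(\varphi)$, cuts $\varphi$ into verifiable branches with the same $w$. By (B) and (U), $q(\varphi)=w(\varphi)$.

Second, two branches with the same $p$ and $\ell$, and with equal or complex conjugate $w$, have the same opinion. To see this, write
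\[
E_j\varphi=\frac{p\,\overline{w_j}}{e_j}\,E_j\psi+y_j,\qquad y_j\perp E_j\psi .
\]
The norm of $y_j$ is fixed by $p$, $\ell_j$ and $|w_j|$. So there are both a unitary and an antiunitary map of $E_j\mathcal H$ that fix $E_j\psi$ and send $y_j$ to the corresponding vector of the other branch. Take the direct sum of the unitaries if the weak values are equal, and of the antiunitaries if they are conjugate. Then apply (S).

Third, let $\varphi$ be any branch, with weight $p$, weak values $w$ and opinion $\alpha$. Lemma 1, with $\lambda=\nu$, cuts it into $N$ branches. By the second step they share an opinion, and by (U) this opinion is $\alpha$. By the second step again, every branch with weight $p/N$, $\ell=\nu$ and weak values $w$ or $\overline w$ has opinion $\alpha$.

Now use Lemma 2 with $r=3$. For large $N$ it gives such a branch in $\mathcal H_1$ with weak values $w$, and one in $\mathcal H_2$ with weak values $\overline w$. In $\mathcal H_3$ it gives a verifiable branch with weak values $\alpha$ and weight $p_0=\min_je_j/3$. All three have opinion $\alpha$, and by (U) so does their sum. By \eqref{mean}, the weak values of the sum are
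\be\label{mix}
(1-\tau)\alpha+\tau u,\qquad \tau=\frac{2p}{2p+Np_0}.
\ee
Suppose there is no $j$ with $\alpha_j=0$ and $u_j\le0$. Then for large $N$ the vector \eqref{mix} lies in $\Delta^\circ$. By the first step it equals the opinion of the sum, which is $\alpha$. Since $\tau>0$, this gives $u=\alpha$.

For $k=2$, either alternative in the theorem says that $q$ is given by \eqref{clip}.\done

Neither hypothesis can be dropped. The collapse rule is symmetric and violates agreement. The rule $\pi(\operatorname{Re}w+\operatorname{Im}w)$ respects agreement, by the proof of Theorem 1(a), and is not symmetric.

Weak values have been characterized before: as best mean-square estimates [Hall 2004], through consistent means and variances [Hosoya-Koga 2011], through an additive complex measure and Gleason's theorem [Morita et al 2013], and as conditional expectations [Spriet et al 2025]. Those arguments start from some linear or quadratic averaging structure. Here none is assumed for unverifiable opinions, and the opinions are required to be genuine probabilities. Both the linear dependence and the truncation come out of the proof.\\

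4.

Let Bob now have three or more possible outcomes. Alice could treat each as a separate yes--no question and use \eqref{clip}. But the weak values can be $(1,1,-1)$, as in the three-box example of [Aharonov-Vaidman 1991], and she would then be certain of two exclusive outcomes. Can some other rule give her a true probability distribution, and still respect Aumann's theorem for each outcome?

It cannot. The freedom is considerable, since (B) constrains only branches that are verifiable for Bob's whole measurement, and I no longer assume symmetry. It is not enough.

\state{Theorem 3.}{\it Let $k\ge3$, $n=\lceil k/2\rceil$ and
\be
\delta_k=1-\frac1n .
\ee
Let $\varepsilon>0$.

(a) Under every rule, two agents in contact can have a gap larger than $\delta_k-\varepsilon$. If the rule is norm continuous, the gap can be made exact.

(b) There is a continuous symmetric rule under which no community has a gap larger than $\delta_k$.

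(c) Under every rule, continuous or not, two agents in contact can have an exact gap larger than $1/4-\varepsilon$.}
\medskip

The formula also gives $\delta_2=0$, in accordance with Theorem 1. The unavoidable disagreement is $1/2$ for three or four outcomes, $2/3$ for five or six, and tends to 1.

\pf (a) The idea is to find branches on which Alice has low credence in one outcome $j$, but whose mean weak value for $j$ is close to 1.

Assume $\varepsilon<1/2$. For each $j$ fix a point $t^j\in\Delta^\circ$ whose $j$-th entry exceeds $1-\varepsilon$. Choose $m=k(k-2)+1$ real vectors $v_i$, each with entries adding up to zero, such that any $k-1$ of them are linearly independent. Scale them up until, for every set $I$ of $k-1$ indices, the convex hull of the points $\nu\pm v_i$, $i\in I$, contains $\Delta$.

Let $D$ be a large integer, and apply Lemma 2 with $r=2mkD$. Take $p$ so small that \eqref{room} holds for all $(w,\lambda)$ on the segments from $(t^j,t^j)$ to $(\nu\pm v_i,\nu)$. This is possible because on these segments $w$ is bounded and the entries of $\lambda$ are bounded away from zero. For each $i$ take $kD$ pairs of branches of weight $p$ and with $\ell=\nu$. One member of a pair has $w=\nu+v_i$ and the other has $w=\nu-v_i$. Each branch lies in its own subspace.

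An opinion has at most $n-1$ entries larger than $1/n$, and $2(n-1)<k$. So for each pair there is an outcome $j$ in which \emph{both} members have credence at most $1/n$. For each $i$, some outcome does this for at least $D$ pairs. Since $m>k(k-2)$, a single outcome $j$ does it for all $i$ in a set $I$ of $k-1$ indices. Fix this $j$ and write $t=t^j$. For each point $x=\nu\pm v_i$ with $i\in I$, we now have $D$ branches with $w=x$ and $q_j\le1/n$. Call them the branches of type $x$.

If the rule is continuous, move each of these branches within its subspace along the path
\be\label{path}
w=t+\sigma(x-t),\qquad \ell=t+\sigma(\nu-t).
\ee
At $\sigma=1$ we have $q_j\le1/n$. At $\sigma=0$ the branch is verifiable and $q_j>1-\varepsilon>1/n$. Stop at some $\sigma\in(0,1]$ where $q_j=1/n$. If the rule is not continuous, leave every branch at $\sigma=1$.

Write $t=\sum_x\gamma_x x$ as a convex combination of types, and discard the types with $\gamma_x=0$. Let $L$ be the largest number such that, for every remaining type $x$, the $D$ values of $\sigma$ add up to at least $L\gamma_x$. For one type with equality, keep all $D$ branches. For each other type, keep just enough branches for the sum of their $\sigma$ to reach $L\gamma_x$. That sum is then $L\gamma_x+\rho_x$, with $0\le\rho_x\le1$. Summing over the branches kept,
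\[
\sum(w-t)=\sum_x(L\gamma_x+\rho_x)(x-t)=\sum_x\rho_x(x-t).
\]
These branches have equal weights and there are at least $D$ of them. So their sum $\varphi$ satisfies
\[
\|w(\varphi)-t\|\le\frac1D\sum_x\|x-t\| .
\]
The last sum is bounded independently of $D$. So if $D$ was chosen large enough, $w(\varphi)\in\Delta^\circ$ and $w_j(\varphi)>1-\varepsilon$.

Apply Lemma 1 to the branches kept, with $\lambda=w(\varphi)$. Charlie's branches are verifiable, so his credence in $j$ is commonly known to be $w_j(\varphi)$. Alice's is commonly known to be at most $1/n$, and to be exactly $1/n$ in the continuous case.

(b) Group the outcomes in pairs $\{j,j'\}$. If $k$ is odd one outcome stays alone, and for it I set $u_{j'}=0$. Define
\be
g_j=\frac1n\clip(u_j-u_{j'}).
\ee
In each of the $n$ groups at most one $g_j$ is nonzero. Hence $\sum_jg_j\le1\le\sum_j(g_j+\delta_k)$. Let $q_j$ be $u_j+\theta$ truncated to the interval $[g_j,g_j+\delta_k]$, with the real number $\theta$ chosen so that $\sum_jq_j=1$.

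Each entry is continuous and nondecreasing in $\theta$, so this vector $q$ exists and is unique. For bounded $u$ one can take $\theta$ bounded, and uniqueness then implies that $q$ is continuous in $u$. It depends only on $u$, so it is symmetric. If $u\in\Delta$, then $g_j\le u_j$, and since $1/n\le\delta_k$,
\[
u_j-g_j\le\delta_ku_j+\frac{u_{j'}}n\le\delta_k(u_j+u_{j'})\le\delta_k .
\]
In this case $\theta=0$ gives $q=u$, so (B) holds.

Suppose it is common knowledge that $q_j\le\alpha$ for one agent and $q_j\ge\beta$ for another. Then $g_j\le\alpha$ on the branches of the first, and $g_j\ge\beta-\delta_k$ on those of the second. Now $g_j$ is a nondecreasing function of $u_j-u_{j'}$. By \eqref{mean} and \eqref{common}, both bounds pass to the common branch. Thus $\beta-\alpha\le\delta_k$.

(c) Let $M\ge1$ and use Lemma 2 with $r=2$. Take a branch $\varphi\in\mathcal H_1$ with $\ell=\nu$ and
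\[
w=(M,\;M,\;4-k-2M,\;1,\dots,1).
\]
Choose its weight $p$ small enough for \eqref{room} and for $4p(2M+k)\le\min_je_j$. One of $q_1(\varphi)$ and $q_2(\varphi)$ is at most $1/2$, say $\alpha=q_1(\varphi)$. In $\mathcal H_2$ take a verifiable branch $\chi$ with weak values $(\alpha,0,1-\alpha,0,\dots,0)$ and weight $p'=p(2M+k)/(1-\alpha)$. Then $q_1(\chi)=\alpha$ as well.

The weak values of $\varphi+\chi$ are
\[
\frac{(pM+p'\alpha,\;pM,\;4p,\;p,\dots,p)}{p+p'}\in\Delta^\circ .
\]
Their first entry $\beta$ satisfies
\[
\beta-\alpha=\frac{(M-\alpha)(1-\alpha)}{2M+k+1-\alpha}\ge\frac{M-1/2}{2(2M+k+1)},
\]
and the right-hand side tends to $1/4$ as $M$ grows. Apply Lemma 1 to $\varphi+\chi$, with $\lambda=w(\varphi+\chi)$. It is common knowledge that Alice's credence in outcome 1 is $\alpha$ and Charlie's is $\beta$.\done

Part (c) is a violation of Aumann's theorem in its original form, for every rule. It does not conflict with Theorem 1(a), where the \emph{whole} opinions are common knowledge. Classical agents need only know each other's credence in one event in order to agree about that event. For relational agents facing three alternatives, this is no longer enough.

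The closest no-go result I know is [Allard Gu\'erin et al 2021], which excludes a joint distribution for a friend's perceptions at two times, assuming among other things that it is linear in the initial state. Theorem 3 assumes neither a joint distribution nor linearity. For discontinuous rules and exact gaps, it locates the optimal bound only between $1/4$ and $\delta_k$. In the other cases the value is $\delta_k$.\\

5.

I can now go back to the complaint of [Adlam 2022, Lewis 2024], that Alice has no reason to think that the laws she finds hold for Bob too.

Let the unknown law be labelled by a register, so that $\psi=\sum_\theta c_\theta|\theta\rangle\otimes\psi_\theta$. Alice and Bob each test a hypothesis about $\theta$, by measurements on the second factor which may be incompatible. Let $E_1$ be Bob's verdict that the hypothesis is true, $F$ Alice's, and $T$ the projector onto the values of $\theta$ for which it is true. If each test errs with probability at most $\eta$, then $E_1\psi$ and $F\psi$ are both within $\sqrt\eta$ of $T\psi$. By \eqref{transfer}, Alice's credence that Bob reached the opposite verdict to hers has mean square at most $4\eta$.

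For instance, take an odd number $N$ of qubits, all with Bloch vector $(1,0,1)/\sqrt2$ or all with the opposite one. Bob measures $\sigma_z$ on each and is undone. Alice measures $\sigma_x$ on each. Both decide by majority, so $\eta\le e^{-N/4}$ by Hoeffding's inequality. No record of Bob's survives, and the collapse rule would leave Alice at even odds about his verdict. Under \eqref{clip} she is almost always nearly certain that he found the law she found. By Theorem 2 this is her only option, if her rule is symmetric and never lets her agree to disagree with a colleague.

This does not give Alice access to Bob's experience, and it does not make his facts absolute. An unverifiable opinion cannot be compared with frequencies. Nor is \eqref{clip} the conditional probability of a hidden joint distribution: because of the truncation, its average over Alice's outcomes need not be $e_j$. It is an extension of the weak cross-perspective link of [Rovelli 2024], from facts that Alice can check to any yes--no fact about Bob's result.

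The assumptions should be kept in view. The agents share the state $\psi$, which plays the role of Aumann's common prior and may itself be relative to an outside observer. Theorems 2 and 3 suppose that any projective measurement is possible in principle, including on the systems that purify a mixed preparation. Finally, an agent's opinion is a function of her own branch. Where agreement holds, nothing would be gained by letting it depend on the rest of her measurement, since she shares common knowledge with a colleague who measures only the projector onto that branch. Rules that depend on what her colleagues choose to measure are not covered.

Under these assumptions, the refusal to discuss untestable facts gets a precise status. Agents who confine themselves to verifiable opinions obey Aumann's theorem in any community. For yes--no questions this restraint is unnecessary, and there is exactly one symmetric way of dropping it. For three or more alternatives it cannot be dropped altogether without allowing commonly known disagreement. Even then, friends who use $q^*$ and tell each other their whole opinion end up agreeing.\\

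**
\vskip2mm

{\bf References}

\addtolength{\parskip}{2mm}

Aaronson, Scott (2005) ``The complexity of agreement'', Proceedings of the 37th ACM Symposium on Theory of Computing, 634--643.

Adlam, Emily (2022) ``Does science need intersubjectivity? The problem of confirmation in orthodox interpretations of quantum mechanics'', Synthese 200, 522. arXiv:2203.16278.

Adlam, Emily and Rovelli, Carlo (2023) ``Information is physical: cross-perspective links in relational quantum mechanics'', Philosophy of Physics 1.1.

Aharonov, Y., Albert, D.Z. and Vaidman, L. (1988) ``How the result of a measurement of a component of the spin of a spin-1/2 particle can turn out to be 100'', Physical Review Letters 60, 1351.

Aharonov, Y. and Vaidman, L. (1991) ``Complete description of a quantum system at a given time'', Journal of Physics A 24, 2315.

Allard Gu\'erin, P., Baumann, V., Del Santo, F. and Brukner, \v{C}. (2021) ``A no-go theorem for the persistent reality of Wigner's friend's perception'', Communications Physics 4, 93.

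Aumann, Robert J. (1976) ``Agreeing to disagree'', Annals of Statistics 4, 1236--1239.

Bacharach, Michael (1985) ``Some extensions of a claim of Aumann in an axiomatic model of knowledge'', Journal of Economic Theory 37, 167--190.

Baumann, Veronika and Brukner, \v{C}aslav (2020) ``Wigner's friend as a rational agent'', in Quantum, Probability, Logic, Springer. arXiv:1901.11274.

Cave, Jonathan (1983) ``Learning to agree'', Economics Letters 12, 147--152.

Cepollaro, Carlo and Di Biagio, Andrea (2026) ``Aumann's theorem beyond ontology: quantum, postquantum, and indefinite causal order'', arXiv:2603.23595.

Contreras-Tejada, P., Scarpa, G., Kubicki, A.M., Brandenburger, A. and La Mura, P. (2021) ``Observers of quantum systems cannot agree to disagree'', Nature Communications 12, 7021. arXiv:2102.08966.

Deutsch, David (1985) ``Quantum theory as a universal physical theory'', International Journal of Theoretical Physics 24, 1--41.

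Di Biagio, Andrea and Rovelli, Carlo (2021) ``Stable facts, relative facts'', Foundations of Physics 51, 30.

Garc\'ia D\'iaz, M., Brandenburger, A. and Scarpa, G. (2025) ``The quantum agreement theorem'', arXiv:2511.21258.

Geanakoplos, John and Polemarchakis, Heraklis (1982) ``We can't disagree forever'', Journal of Economic Theory 28, 192--200.

Hall, Michael J.W. (2004) ``Prior information: how to circumvent the standard joint-measurement uncertainty relation'', Physical Review A 69, 052113.

Healey, Richard (2026) ``Perspectives in and on quantum theory'', arXiv:2604.02026.

Hosoya, Akio and Koga, Minoru (2011) ``Weak values as context dependent values of observables and Born's rule'', arXiv:1104.1873.

Khrennikov, Andrei and Basieva, Irina (2014) ``Quantum(-like) decision making: on validity of the Aumann theorem'', arXiv:1403.6279.

Leifer, Matthew and Duarte, Cristhiano (2022) ``Generalising Aumann's agreement theorem'', arXiv:2202.02156.

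Lewis, Peter J. (2024) ``A dilemma for relational quantum mechanics'', manuscript, Dartmouth College.

Morita, T., Sasaki, T. and Tsutsui, I. (2013) ``Complex probability measure and Aharonov's weak value'', Progress of Theoretical and Experimental Physics 2013, 053A02.

Pienaar, Jacques (2021) ``A quintet of quandaries: five no-go theorems for relational quantum mechanics'', Foundations of Physics 51, 97.

Rovelli, Carlo (1996) ``Relational quantum mechanics'', International Journal of Theoretical Physics 35, 1637--1678.

Rovelli, Carlo (2024) ``Can Alice do science and have friends, in a relational quantum world? Solipsism and Relational Quantum Mechanics'', arXiv preprint, October 2024.

Sebenius, James K. and Geanakoplos, John (1983) ``Don't bet on it: contingent agreements with asymmetric information'', Journal of the American Statistical Association 78, 424--426.

Silva, J.C.F., Rizzuti, B.F. and Duarte, C. (2026) ``Agreement and compatibility in Wigner's friend paradox'', arXiv:2605.27424.

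Spriet, M., Langrenez, C., Brummelhuis, R. and De Bi\`evre, S. (2025) ``What is special about the Kirkwood-Dirac distributions? Only they produce natural conditional expectations'', arXiv:2511.01996.

Zurek, Wojciech H. (2005) ``Probabilities from entanglement, Born's rule $p_k=|\psi_k|^2$ from envariance'', Physical Review A 71, 052105.

Zwirn, Herv\'e (2026) ``Non-absoluteness, tracking, and intersubjectivity in perspectival interpretations of quantum mechanics: a conceptual and formal analysis'', arXiv:2606.01349.

\end{document}
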